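\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\scG}{\mathcal{G}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\homs}[2]{\#\mathsf{Hom}(#1\to#2)}
\newcommand{\subs}[2]{\#\mathsf{Sub}(#1\to#2)}
\newcommand{\indsubs}[2]{\#\mathsf{IndSub}(#1\to#2)}
\newcommand{\match}{\#\textsc{Match}}
\newcommand{\is}{\#\textsc{IndSet}}
\newcommand{\gis}{\gamma^{\mathsf{ind}}}
\newcommand{\W}{\#\mathrm{W}[1]}

\title{The Exponent of Counting Subgraphs in Somewhere Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the time needed to count a small pattern depends on the class of host graphs. Bressan, Goldberg, Meeks and Roth proved that counting $k$-matchings or $k$-independent sets in a subgraph-closed class $\scG$ is fixed-parameter tractable if $\scG$ is nowhere dense, and $\W$-hard otherwise. We turn this dichotomy into a quantitative classification that uses no complexity hypothesis. Let $\rho$ be the least length such that $\scG$ contains all graphs with their edges replaced by paths of that length. With all constants independent of $\scG$, we show:
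\begin{itemize}
\item Homomorphisms, copies and induced copies of any $k$-vertex pattern in an $n$-vertex graph from $\scG$ can be counted in time $f(k)\cdot n^{O(1+k/\rho)}$.
\item Up to a constant factor, the optimal exponent for counting $k$-matchings in $\scG$ lies between the optimal exponents for counting $\Omega(t)$-matchings and $O(t\log t\log\log t)$-matchings in arbitrary graphs, where $t=\lceil k/\rho\rceil$.
\end{itemize}
Under the non-uniform version of $\mathrm{FPT}\neq\W$, it follows that the exponents of both problems stay bounded exactly when $k=O(\rho)$. The main ingredient is a separation lemma for graphs without a shallow clique minor. Its bound is a polynomial whose degree depends neither on the clique nor on the depth of the minor.
\end{abstract}

\section{Introduction}
Given a pattern $H$ and an $n$-vertex host $G$, we want to compute the number $\subs{H}{G}$ of copies of $H$ in $G$, the number $\indsubs{H}{G}$ of induced copies, or the number $\homs{H}{G}$ of homomorphisms. The host comes from a class $\scG$ that is \emph{monotone}, that is, closed under subgraphs. Two special cases play a central role: counting $k$-matchings, denoted by $\match(\scG)$, and counting $k$-independent sets, denoted by $\is(\scG)$.

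If $\scG$ is nowhere dense, then all these problems can be solved in time $f(|H|)\cdot n^{1+o(1)}$ by a theorem of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite[Theorem 18.9]{Sparsity}. Bressan, Goldberg, Meeks and Roth established the converse.

\begin{theorem}[\cite{BGMR}]\label{thm:bgmr}
Let $\scG$ be monotone and somewhere dense. Then $\match(\scG)$ and $\is(\scG)$ are $\W$-hard. If the Exponential Time Hypothesis (ETH) holds, neither can be solved in time $f(k)\cdot n^{o(k/\log k)}$.
\end{theorem}

Theorem~\ref{thm:bgmr} does not locate the exponent of $n$, for two reasons. First, it does not distinguish between somewhere dense classes. It says the same about all graphs as about graphs of girth $10^6$, and it provides no algorithm that benefits from the restriction. Second, two recent preprints refute ETH~\cite{OpenAI,Anthropic} (see also~\cite{MIT}), which makes its second sentence vacuous. We therefore ask: which feature of a somewhere dense class governs the exponent, and can this be proved without a hypothesis?

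\subsection{Our Results}
We show that a single parameter of the class governs the exponent, up to logarithmic losses.

\paragraph{Basic preliminaries.}
We write $G^{\ell-1}$ for the graph obtained from $G$ by replacing each edge with a path of length $\ell$.

\begin{definition}
The \emph{depth} of a monotone class $\scG$ is the least $\rho\geq1$ such that $G^{\rho-1}\in\scG$ for all graphs $G$. It is $\infty$ if there is no such $\rho$.
\end{definition}

A monotone class is somewhere dense if and only if its depth is finite~\cite{Adlers}. The class of all graphs has depth $1$. Bipartite graphs and $2$-degenerate graphs have depth $2$, and graphs of girth at least $g$ have depth $\lceil g/3\rceil$.

Let $\gamma_\scG(k)$ be the infimum of all $c\geq1$ such that, for this fixed $k$, the $k$-matchings of a graph in $\scG$ can be counted in time $O(n^c)$. Define $\gis_\scG(k)$ in the same way for $k$-independent sets. We write $\gamma(k)$ for $\gamma_\scG(k)$ when $\scG$ is the class of all graphs, and we set $\gamma(0)=1$. Our reductions are uniform in $k$, so they apply equally to running times of the form $f(k)\cdot n^{c(k)}$. In the next three theorems, $C$ is an \emph{absolute} constant.

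\subsubsection{An Algorithm for Every Somewhere Dense Class}
\begin{theorem}\label{thm:alg}
Let $\scG$ be monotone with finite depth $\rho$. For every $k$-vertex graph $H$ and every $G\in\scG$, the numbers $\homs{H}{G}$, $\subs{H}{G}$ and $\indsubs{H}{G}$ can be computed in time $f(k)\cdot n^{C(1+k/\rho)}$, where $f$ is computable and depends on $\scG$.
\end{theorem}

\noindent The theorem extends to arbitrary host classes by passing to the closure under subgraphs.

\subsubsection{The Exponent of $\match(\scG)$}
Our main result says that counting $k$-matchings at depth $\rho$ is essentially the problem of counting $(k/\rho)$-matchings in arbitrary graphs.

\begin{theorem}\label{thm:match}
Let $\scG$ be monotone with finite depth $\rho$, let $k\geq1$, and let $t=\lceil k/\rho\rceil$. Then
\begin{equation}\label{eq:sandwich}
\frac1C\,\gamma\Big(\Big\lfloor\frac{k}{6\rho}\Big\rfloor\Big)\;\leq\;\gamma_\scG(k)\;\leq\;Ct .
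\end{equation}
Moreover, for every integer $L\geq2$,
\begin{equation}\label{eq:tradeoff}
\gamma_\scG(k)\;\leq\;C\Big(\frac{t}{2^L}+\gamma\big(\lceil C\,t\,L\log L\rceil\big)\Big).
\end{equation}
Both upper bounds also hold for counting copies of any $k$-edge pattern without isolated vertices.
\end{theorem}

With $L=2+\lceil\log t\rceil$, we obtain for $t\geq4$ that
\[
\Omega\big(\gamma(\lfloor k/(6\rho)\rfloor)\big)\;\leq\;\gamma_\scG(k)\;\leq\;O\big(\gamma(O(t\log t\log\log t))\big).
\]
The function $\gamma$ is not known, and these bounds hold whatever it turns out to be. The loss shrinks when $\gamma$ is close to linear, because it suffices to have $2^L\geq t/\gamma(t)$. For instance, a bound $\gamma(m)=O(m/\log^a m)$ with $a>0$ would give exponent $t\,(\log\log t)^{1+o(1)}/\log^a t$ on every class of depth $\rho$.

The ideal statement would be~\eqref{eq:tradeoff} with right-hand side $C\gamma(Ct)$. We do not prove this; see Section~\ref{sec:outlook}.

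\subsubsection{The Exponent of $\is(\scG)$}
\begin{theorem}\label{thm:is}
In the setting of Theorem~\ref{thm:match}, the bounds~\eqref{eq:sandwich} hold for $\gis_\scG(k)$. So does~\eqref{eq:tradeoff}, provided that $CL\log L\leq\rho$.
\end{theorem}

The boundary of tractability can be located without any logarithmic loss. The assumption below is the non-uniform version of $\mathrm{FPT}\neq\W$. We read $k/\infty$ as $0$.

\begin{corollary}\label{cor:threshold}
Suppose that $\gamma$ is unbounded, and consider any set of pairs $(\scG,k)$ with $\scG$ monotone. Then $\gamma_\scG(k)$ is bounded on this set if and only if the ratio of $k$ to the depth of $\scG$ is bounded on it. The same is true of $\gis_\scG(k)$.
\end{corollary}

\noindent Fixing $\scG$ and letting $k$ vary gives back the dividing line of~\cite{BGMR}.

\subsection{Related Work}
Curticapean, Dell and Marx~\cite{CDM} reduced pattern counting to homomorphism counting, and we use their reduction throughout. Our lower bounds follow the subdivision and vertex-splitting argument of~\cite{BGMR}, with the dependence on $\rho$ made explicit. The new part of this work is the upper bounds.

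Algorithms for particular somewhere dense classes are known, notably for degenerate hosts~\cite{Bressan,BR}. Closest in spirit is the work of Paul-Pena and Seshadhri~\cite{PPS}. They bound the density of shallow minors up to a fixed depth and characterise the patterns that can then be counted in near-linear time. Finite depth is a weaker restriction on the host, which may have polynomially large average degree, and we bound the exponent for all patterns.

Lemma~\ref{lem:sep} is a quantitative form of a known property of nowhere dense classes: after deleting boundedly many vertices, every ball of fixed radius has small weight~\cite{NOdM,Separability}. Polynomial bounds are known for the related notion of uniform quasi-wideness, but their degree depends on the excluded clique~\cite{PST}. We need an absolute degree. Its proof turns a system of paths into a minor as in Biswal, Lee and Rao~\cite{BLR}. Alternating between vertex deletion and restriction to a ball is the idea behind the splitter game~\cite{GKS}, and Lemma~\ref{lem:split} adapts Seymour's region growing~\cite{Seymour}. None of our proofs uses~\cite{OpenAI,Anthropic}.

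\subsection{Overview of Our Techniques}
We count homomorphisms with a list of allowed images for each pattern vertex. The basic step takes a part $Q$ of the pattern of diameter at most a constant fraction of $\rho$, and branches on the image of one of its vertices. The separation lemma lets us do this so that, among the branches, only $q^{O(1)}$ fail to shrink \emph{every} list of $Q$ by a factor $q$. One branching thus makes progress on $|Q|$ lists at once. Each list can shrink by a factor of at most $n$ in total. If $|Q|=\Omega(\rho)$ in every step, there are therefore only $n^{O(k/\rho)}$ branches overall.

For~\eqref{eq:tradeoff} we branch in this way only while $|Q|=\Omega(2^L\rho)$. Afterwards all balls of the pattern are small, so it can be split recursively into parts of small diameter that overlap very little. We keep branching inside each part, but no longer combine the branches of different parts. Instead they become the values of variables in a constraint satisfaction problem. Its constraint graph is a forest plus $O(tL\log L)$ edges, and such problems reduce to counting $O(tL\log L)$-matchings.

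\section{Preliminaries}
Graphs are finite and simple, and $\log$ has base $2$. An \emph{$r$-ball} is the set of vertices within distance $r$ of some vertex. Constants in $O(\cdot)$ are absolute. The letter $f$ denotes a computable function that may change between occurrences.

\subsection{Graph Classes and Minors}
A \emph{depth-$r$ $K_h$ minor} of $G$ consists of $h$ disjoint \emph{branch sets}, each inducing a connected subgraph of radius at most $r$, with an edge between any two of them. The next lemma is standard; we include a proof to fix the constant.

\begin{lemma}\label{lem:minor}
If a monotone class $\scG$ has depth greater than $6r+3$, then there is $h\geq3$ such that no graph in $\scG$ has a depth-$r$ $K_h$ minor.
\end{lemma}
\begin{proof}
Suppose that such minors exist for all $h$. Given $p\geq2$, take one with $h>p+p^{2(r+1)}$, and call $p$ of its branch sets $B_1,\dots,B_p$ principal. Take a spanning tree of $B_i$ of height at most $r$. Add one edge to each non-principal set, and keep only the paths from the root to these new leaves. This tree has height at most $r+1$ and more than $p^{2(r+1)}$ leaves, so some $x_i\in B_i$ has more than $p^2$ children. Hence there are more than $p^2$ paths of length at most $r+1$ that meet only in $x_i$, run inside $B_i$ until their last vertex, and end in distinct non-principal sets.

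Greedily choose one such path for each ordered pair $(i,j)$ with $i\neq j$, so that all target sets are distinct. Join the paths for $(i,j)$ and $(j,i)$ through their two target sets, using at most $4r+1$ edges. This gives a subdivision of $K_p$ whose paths have length at most $6r+3$. By Ramsey's theorem and monotonicity, there is $\ell\leq6r+3$ such that $K_p^{\ell-1}\in\scG$ for all $p$. So the depth is at most $6r+3$.
\end{proof}

\begin{theorem}[\cite{Furedi,AKS}]\label{thm:furedi}
For every $h$ there is an integer $b$, computable from $h$, such that every graph with $N$ vertices and at least $bN^{3/2}$ edges contains $K_h^1$ as a subgraph.
\end{theorem}

\subsection{Homomorphisms and Constraint Satisfaction}
Given \emph{lists} $D_v\subseteq V(G)$ for $v\in V(H)$, a \emph{list homomorphism} is a homomorphism $\varphi\colon H\to G$ with $\varphi(v)\in D_v$ for all $v$.

A \emph{CSP} consists of a constraint graph, a finite domain for each of its vertices (the \emph{variables}), and a binary relation for each edge. A \emph{solution} is an assignment of values that satisfies all relations. Its \emph{excess} is the least number of edges whose deletion turns the constraint graph into a forest. For excess $0$, solutions can be counted in polynomial time by dynamic programming. Note that $\homs{H}{G}$ is the number of solutions of a CSP with domains of size $n$ and excess at most $|E(H)|$.

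\begin{theorem}[\cite{CDM}]\label{thm:cdm}
For each $H$, both $\subs{H}{G}$ and $\indsubs{H}{G}$ are linear combinations of numbers $\homs{F}{G}$ with $|V(F)|\leq|V(H)|$. The graphs $F$ and the rational coefficients are computable from $H$. For $\subs{H}{G}$, every $F$ also satisfies $|E(F)|\leq|E(H)|$.
\end{theorem}

The function $\gamma$ is non-decreasing: adding an isolated edge to $G$ increases the number of $(k+1)$-matchings by exactly the number of $k$-matchings of $G$.

\section{Counting Homomorphisms}
This section proves Theorem~\ref{thm:alg}, as well as the reduction on which~\eqref{eq:tradeoff} rests. Throughout, $h\geq3$ and $r\geq1$.

\subsection{Separating and Pinning}
\begin{lemma}[Separation]\label{lem:sep}
There is a number $A$, computable from $h$ and $r$, with the following property. Let $G$ have no depth-$r$ $K_h$ minor, let $\emptyset\neq D\subseteq V(G)$, and let $1\leq q\leq2n$ be an integer. In time $f(h,r)\cdot n^{O(1)}$ one can compute a set $S$ with $|S|\leq Aq^{10}$ such that every $r$-ball of $G-S$ contains at most $|D|/q$ vertices of $D$.
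\end{lemma}
\begin{proof}
Take $b$ from Theorem~\ref{thm:furedi}, and set $N=32b^2q^2$ and $T=4(r+1)qN^2$.

\emph{The algorithm.} Start with $S=\emptyset$. In round $i$, look for a vertex $c_i$ whose $r$-ball in $G-S$ contains more than $|D|/q$ vertices of $D$. Stop if there is none. Otherwise, for each $z\in D$ in the ball, fix a shortest path $P_i(z)$ from $c_i$ to $z$ in $G-S$. For all other $z\in D$ put $P_i(z)=\emptyset$. Define the \emph{load}
\[\lambda_i(x)=|\{z\in D: x\in P_i(z)\}|\,/\,|D|,\]
and add to $S$ all vertices $x$ with $\lambda_i(x)>1/T$.

The vertex $c_i$ is added, so there are at most $n$ rounds. The loads of a round sum to at most $r+1$, so a round adds at most $(r+1)T$ vertices. If fewer than $T$ rounds are completed, then $|S|\leq(r+1)T^2\leq Aq^{10}$ for a suitable $A$. We assume that $T$ rounds are completed and construct a minor.

\emph{A dense system of paths.} A vertex has load above $1/T$ in at most one round, since its load is $0$ afterwards. Hence $\sum_{i\leq T}\lambda_i(x)\leq2$. For a uniformly random pair $(i,z)\in[T]\times D$ we thus have
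\[\Pr[P_i(z)\neq\emptyset]\geq1/q\qquad\text{and}\qquad\Pr[x\in P_i(z)]\leq2/T\ \text{ for all }x\in V(G).\]
Choose $i_1,\dots,i_N\in[T]$ and $z_1,\dots,z_N\in D$ independently and uniformly. Let $\Gamma$ be the bipartite graph on two copies of $[N]$ in which $(\alpha,\beta)$ is an edge if $P_{i_\alpha}(z_\beta)\neq\emptyset$. The expected number of edges is at least $N^2/q$.

A \emph{conflict} is a pair of vertex-disjoint edges of $\Gamma$ whose paths intersect. If $\alpha\neq\alpha'$ and $\beta\neq\beta'$, then $P_{i_\alpha}(z_\beta)$ and $P_{i_{\alpha'}}(z_{\beta'})$ are independent, so they intersect with probability at most $2(r+1)/T$. The expected number of conflicts is therefore at most $2(r+1)N^4/T=N^2/(2q)$. For some outcome, deleting one edge from each conflict leaves at least $N^2/(2q)=b(2N)^{3/2}$ edges. By Theorem~\ref{thm:furedi}, the remaining graph contains $K_h^1$. Denote its branch vertices by $y_j$ and its subdivision vertices by $y_{jl}=y_{lj}$.

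\emph{The minor.} Each vertex $y$ of $\Gamma$ stands for a vertex $\nu(y)$ of $G$, namely $c_{i_\alpha}$ or $z_\beta$. The edge $y_jy_{jl}$ gives a path $R_{jl}$ of length at most $r$ from $\nu(y_j)$ to $\nu(y_{jl})$. As no conflicts remain, two paths $R_{jl}$ and $R_{j'l'}$ with $j\neq j'$ are disjoint unless $(j',l')=(l,j)$.

Let $j<l$. The paths $R_{jl}$ and $R_{lj}$ have the same last vertex. The first vertex $\nu(y_l)$ of $R_{lj}$ is not on $R_{jl}$, because it lies on $R_{lm}$ for any $m\notin\{j,l\}$. Shorten $R_{lj}$ so that it stops just before its first vertex on $R_{jl}$. After doing this for all $j<l$, the sets $\bigcup_{l\neq j}V(R_{jl})$ for $j\in[h]$ are disjoint and pairwise adjacent, and they have radius at most $r$. This is a depth-$r$ $K_h$ minor, a contradiction.
\end{proof}

Let $F$ be a graph with non-empty lists $D_v\subseteq V(G)$. A \emph{box} $B$ consists of non-empty sets $B_v\subseteq D_v$ for $v\in V(F)$ and a \emph{pinned vertex} $u$. We require that $B_u$ is a singleton $\{a\}$, and that $B_v\subseteq N_G(a)$ for all neighbours $v$ of $u$ in $F$. We call $a$ the \emph{value} of $B$. A map $\varphi$ \emph{lies in} $B$ if $\varphi(v)\in B_v$ for all $v$. Finally, we set
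\[\sigma(B)=\max_{v\in V(F)}|B_v|/|D_v|.\]

\begin{lemma}[Pinning]\label{lem:pin}
Let $G$ have no depth-$r$ $K_h$ minor. Let $F$ be connected, with at most $k$ vertices, diameter at most $r$, and non-empty lists. In time $f(k,h,r)\cdot n^{O(1)}$ one can compute a family $\scB$ of boxes such that every list homomorphism from $F$ to $G$ lies in exactly one of them, and
\[\sum_{B\in\scB}\sigma(B)^{11}\leq K:=2^{12}k^2A.\]
\end{lemma}
\begin{proof}
Let $J=\lfloor\log n\rfloor+1$ and $S_0=\emptyset$. For $j\in[J]$, let $S_j$ be the union of $S_{j-1}$ and the sets that Lemma~\ref{lem:sep} gives for $q=2^j$ and $D=D_v$, for all $v\in V(F)$. Then $|S_j|\leq2kA2^{10j}$. For $0\leq j\leq J$, each $r$-ball of $G-S_j$ contains at most $2^{-j}|D_v|$ vertices of $D_v$. Since $2^{-J}|D_v|<1$, the set $S_J$ contains all lists.

Fix an order on $V(F)$. For $j\in[J]$, $u\in V(F)$ and $a\in D_u\cap(S_j\setminus S_{j-1})$, let $Z$ be the $r$-ball around $a$ in $G-S_{j-1}$. Put $B_u=\{a\}$. For $v\neq u$ start with $B_v=D_v\cap Z$, remove $S_j$ if $v$ precedes $u$, and intersect with $N_G(a)$ if $v$ is adjacent to $u$. If all these sets are non-empty, add the resulting box to $\scB$.

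Suppose that $\varphi$ lies in this box. Then $j$ is the least index for which the image of $\varphi$ meets $S_j$, the vertex $u$ is the first one mapped into $S_j$, and $a=\varphi(u)$. So $\varphi$ lies in no other box. Conversely, given a list homomorphism $\varphi$, define $(j,u,a)$ by these three conditions. The image of $\varphi$ avoids $S_{j-1}$ and $F$ has diameter at most $r$, so the image is contained in $Z$. Hence $\varphi$ lies in the corresponding box.

There are at most $k|S_j|$ boxes with index $j$, and each has $\sigma(B)\leq2^{-(j-1)}$. The sum is thus at most $\sum_{j\geq1}2k^2A2^{10j}2^{-11(j-1)}=K$.
\end{proof}

\noindent The algorithm is deterministic, so we may speak of \emph{the} boxes of $F$ with given lists.

\subsection{From Homomorphisms to CSPs of Small Excess}
\begin{theorem}\label{thm:reduction}
Let $s$ be even and let $L\geq2$ be an integer with $4L\ln L\leq s$. Let $H$ have at most $k$ vertices, and let $G$ have no depth-$2s$ $K_h$ minor. In time $f(k,h,s)\cdot n^{44k/(2^Ls)+O(1)}$ one can compute CSPs whose numbers of solutions sum to $\homs{H}{G}$, such that each has
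\begin{itemize}
\item at most $2k$ variables and domains of size at most $f(k,h,s)\cdot n^{11}$, and
\item excess at most $4kL\ln L/s$, and excess $0$ if $L=2$.
\end{itemize}
\end{theorem}

The proof takes up this subsection. Set $r=2s$ and $M=2^{L-2}s$. Call $U\subseteq V(H)$ \emph{light} if every $s$-ball of $H[U]$ has fewer than $M$ vertices. An \emph{instance} is a set $U\subseteq V(H)$ together with non-empty lists. Its \emph{count} is the number of list homomorphisms from $H[U]$ to $G$.

\begin{lemma}\label{lem:phase1}
In time $f(k,h,s)\cdot n^{11k/M+O(1)}$ one can compute light instances whose counts sum to $\homs{H}{G}$.
\end{lemma}
\begin{proof}
Start with $U=V(H)$ and all lists equal to $V(G)$. If $U$ is not light, take an $s$-ball $Q$ of $H[U]$ with $|Q|\geq M$. Then $H[Q]$ has diameter at most $r$, and we compute its boxes. For each box $B$, with pinned vertex $u$ and value $a$, create a child instance on $U\setminus\{u\}$. Vertices $v\in Q$ receive the list $B_v$. The other vertices keep their lists, intersected with $N_G(a)$ if they are adjacent to $u$. Children with an empty list are discarded. By Lemma~\ref{lem:pin}, the counts of the children sum to the count of the parent. Recurse on the children.

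Give an instance the potential $\Phi=\prod_{v\in U}|D_v|^{11/M}\geq1$. Recall that $|B_v|\leq\sigma(B)|D_v|$ for all $v\in Q$, and that $|B_u|=1$. So the child for $B$ has potential at most $\Phi\cdot\sigma(B)^{11|Q|/M}\leq\Phi\cdot\sigma(B)^{11}$. The potentials of all children therefore sum to at most $K\Phi$. Hence there are at most $K^dn^{11k/M}$ instances at recursion depth $d$, and $d\leq k$.
\end{proof}

From now on we fix a light instance on $U$. A non-empty set $X\subseteq U$ is \emph{compact} if $H[X]$ is connected and has diameter at most $r$. A \emph{splitting rule} assigns to each non-empty, non-compact $X\subseteq U$ two proper subsets $X_1,X_2$ with union $X$, such that every edge of $H[X]$ lies within $X_1$ or within $X_2$. The two subsets may overlap.

Given a rule, a \emph{plan} for $X$ is a rooted forest with labelled nodes, defined recursively:
\begin{itemize}
\item The only plan for $\emptyset$ is the empty forest.
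\item If $X$ is non-empty and not compact, a plan for $X$ is the disjoint union of a plan for $X_1$ and a plan for $X_2$.
\item If $X$ is compact, a plan for $X$ consists of a root $x$ with some \emph{label} $u_x\in X$ and with \emph{scope} $X_x=X$, placed above the roots of a plan for $X\setminus\{u_x\}$.
\end{itemize}
Two plans count as different if they differ in any of these choices. There are at most $f(k)$ plans. Induction on $|X|$ gives two properties of every plan for $X$:
\begin{enumerate}
\item[(P1)] The set of labels is $X$, and the set of labels in the subtree of a node $x$ is $X_x$.
\item[(P2)] For every edge of $H[X]$ there is a node $x$ such that $u_x$ is one end of the edge and the other end is in $X_x$.
\end{enumerate}

\begin{lemma}\label{lem:split}
There is a splitting rule for which every plan for $U$ has at most $|U|(1+4L\ln L/s)$ nodes, and exactly $|U|$ nodes if $L=2$.
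\end{lemma}
\begin{proof}
Whenever $H[X]$ is disconnected, split it into a component and the rest. If $L=2$, then $M=s$. In that case every component of $H[U]$ has fewer than $s$ vertices, since otherwise it would contain an $s$-ball with at least $s$ vertices. So all connected sets are compact, and no label is repeated.

In general, put $\theta=L^{2/s}-1$, $g(0)=0$, and
\[g(y)=\max\Big\{0,\ \log\frac{2\min\{y,2M\}}{s}\Big\},\qquad\Psi(X)=|X|\cdot2^{\theta g(|X|)}.\]
The function $g$ is non-decreasing and at most $\log(4M/s)=L$. We construct the rule so that $\Psi(X_1)+\Psi(X_2)\leq\Psi(X)$. For disconnected $H[X]$ this follows from the monotonicity of $g$.

Let $H[X]$ be connected and not compact. It has two vertices at distance greater than $2s$, and their $s$-balls in $H[X]$ are disjoint. One of them, say $z$, has an $s$-ball with at most $|X|/2$ vertices. As $U$ is light, this ball has at most $W/2$ vertices, where $W=\min\{|X|,2M\}$. Let $Z_i$ be the $i$-ball around $z$ in $H[X]$, and let $w_i=|Z_i|$. For $s/2\leq i\leq s$ we have $s/2\leq w_i\leq W/2$, and so
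\[\xi_i:=\log(W/w_i)=g(|X|)-g(w_i)\in[1,L].\]
The $s/2$ ratios $\xi_i/\xi_{i+1}$ with $s/2\leq i<s$ have product at most $L$. Hence one of them is at most $1+\theta$. For this $i$, set $X_1=Z_{i+1}$ and $X_2=X\setminus Z_i$. These are proper subsets that cover all vertices and edges of $H[X]$. Since $\log(w_{i+1}/w_i)=\xi_i-\xi_{i+1}\leq\theta\xi_{i+1}$, we get
\[\Psi(X_1)=w_{i+1}2^{\theta g(|X|)-\theta\xi_{i+1}}\leq w_i2^{\theta g(|X|)}\qquad\text{and}\qquad\Psi(X_2)\leq(|X|-w_i)2^{\theta g(|X|)},\]
as required.

We also have $1+\Psi(X\setminus\{u\})\leq\Psi(X)$ for $u\in X$. By induction, a plan for $X$ has at most $\Psi(X)\leq|X|2^{\theta L}$ nodes. Finally, $e^y-1\leq2y$ and $2^y-1\leq y$ for $y\in[0,1]$. The first inequality gives $\theta L\leq4L\ln L/s\leq1$, and the second gives $2^{\theta L}\leq1+4L\ln L/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{lem:phase1}, noting that $11k/M=44k/(2^Ls)$. For each light instance, find by exhaustive search a splitting rule that minimises the largest number of nodes in a plan; this depends only on $H[U]$. We output one CSP for each plan for $U$.

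\emph{Variables and domains.} The variables are the nodes of the plan. Let $x_1,\dots,x_d=x$ be the path from a root to a node $x$. The scopes decrease strictly along this path, so $d\leq k$. A \emph{history} of $x$ is a sequence $B^1,\dots,B^d$ in which $B^i$ has pinned vertex $u_{x_i}$ and is one of the boxes of $H[X_{x_i}]$ with lists $(B^{i-1}_v)_{v\in X_{x_i}}$. Here $B^0_v=D_v$. The \emph{value} of the history is the value of $B^d$. The domain of $x$ is the set of its histories.

The vertex $u=u_x$ belongs to every scope on the path, and $|B^i_u|\leq\sigma(B^i)|B^{i-1}_u|$. Applying Lemma~\ref{lem:pin} at each of the $d$ steps gives
\[\sum_{\text{histories of }x}\big(|B^d_u|/|D_u|\big)^{11}\leq K^d.\]
As $|B^d_u|=1$, there are at most $K^kn^{11}$ histories. They can be listed level by level in time $f(k,h,s)\cdot n^{O(1)}$.

\emph{Constraints.} The history of each non-root node must extend that of its parent. In addition, for each $u\in U$ we join the nodes labelled $u$ by a path of constraints requiring equal values. The constraint graph is the plan plus one edge for each node beyond the first with a given label. Lemma~\ref{lem:split} now gives the bounds on the excess and on the number of variables.

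\emph{Correctness.} A solution defines a map $\varphi\colon U\to V(G)$ that sends $u$ to the common value of the nodes labelled $u$. Let $B$ be the last box in the history of a node $x$, and let $v\in X_x$. By (P1), some node in the subtree of $x$ has label $v$. Its history extends that of $x$, and lists only shrink along a history, so $\varphi(v)\in B_v$. Thus $\varphi|_{X_x}$ lies in $B$. It follows that $\varphi$ respects the lists. By (P2) and the definition of a box, it also preserves all edges.

Conversely, let $\varphi$ be a list homomorphism from $H[U]$ to $G$, and follow the recursion that defines plans, starting from $U$. At a compact set $X$, the restriction $\varphi|_X$ respects the current lists, so it lies in exactly one box. By the previous paragraph, any plan and solution that define $\varphi$ must use this box and its pinned vertex. These forced choices do form a plan and a solution, since each node $x$ receives the value $\varphi(u_x)$. Hence list homomorphisms are in bijection with pairs consisting of a plan and a solution of its CSP.
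\end{proof}

\subsection{Hosts of Finite Depth: Proof of Theorem~\ref{thm:alg}}
\begin{corollary}\label{cor:reduction}
Let $\scG$ be monotone with finite depth $\rho\geq104L\ln L$, where $L\geq2$ is an integer. For $H$ with at most $k$ vertices and $G\in\scG$, computing $\homs{H}{G}$ reduces in time $f(k)\cdot n^{O(1+k/(2^L\rho))}$ to counting the solutions of CSPs with at most $2k$ variables, domains of size $f(k)\cdot n^{11}$, and excess at most $104(k/\rho)L\ln L$. If $L=2$, the excess is $0$.
\end{corollary}
\begin{proof}
Let $s=2\lfloor(\rho-4)/24\rfloor$. Then $s\geq2$ and $12s+3<\rho\leq12s+27\leq26s$. In particular $s\geq4L\ln L$. Lemma~\ref{lem:minor} with $r=2s$ provides a constant $h$ for which Theorem~\ref{thm:reduction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Theorem~\ref{thm:cdm} it suffices to count homomorphisms. If $\rho<145$, brute force takes time $f(k)\cdot n^{k+O(1)}$, and $k\leq145k/\rho$. Otherwise apply Corollary~\ref{cor:reduction} with $L=2$ and solve each CSP by dynamic programming.
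\end{proof}

\section{Counting Subgraphs}
We now show that CSPs of excess $m$ reduce to counting $6\rho m$-matchings in any monotone class of depth $\rho$. Used for $\scG$, this gives the lower bound of Theorem~\ref{thm:match}. Used for the class of all graphs, it completes the upper bound.

\subsection{A Normal Form}
A \emph{$P$-coloured graph} is a graph $G$ with a homomorphism to $P$. The \emph{colour} of a vertex or an edge of $G$ is its image in $P$. A homomorphism from $P$ to $G$ is \emph{colour-prescribed} if it maps each $v$ to a vertex of colour $v$.

\begin{lemma}\label{lem:normal}
Let $m,\rho\geq1$. Counting the solutions of a CSP with $p$ variables, domains of size at most $N\geq2$, and excess at most $m$ reduces in time $f(p,m,\rho)\cdot N^{O(1)}$ to counting colour-prescribed homomorphisms from graphs $P$ to $P$-coloured graphs $G_0^{\rho-1}$. Here $P$ has at most $6\rho m$ edges, all its degrees are $2$ or $3$, and $G_0$ has at most $f(p,m)\cdot N^3$ vertices and edges.
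\end{lemma}
\begin{proof}
Replace each variable of degree above $3$ by a path of copies linked by equality constraints, with one copy for each incident constraint. This preserves the excess and the number of solutions.

Now allow non-negative integer weights on the values of variables, and replace the relations by non-negative integer matrices. A variable of degree at most $2$ can be summed out in polynomial time. This produces a scalar factor, a weight on its only neighbour, or a matrix between its two neighbours. If those neighbours are already adjacent, multiply the two matrices entrywise. Neither the maximum degree nor the excess increases. We end with an empty graph, in which case we are done, or with a $3$-regular graph $J$. Since $|E(J)|/3=|E(J)|-|V(J)|\leq m$, it has at most $3m$ edges. After absorbing the vertex weights into the matrices $A_e$, it remains to compute
\[Z=\sum_\varphi\ \prod_{e=uv\in E(J)}A_e(\varphi(u),\varphi(v)).\]

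The number of solutions is at most $N^p$. By the Chinese remainder theorem, it suffices to compute $Z$ modulo each of the first $\lceil p\log N\rceil+1$ primes $\pi$. These primes are $O(p^2N)$. Reduce all entries modulo $\pi$, and build a $J^1$-coloured graph $G_0$ as follows. The vertices of colour $v\in V(J)$ are the values of $v$. For each edge $e=uv$ and each pair of values $x$ of $u$ and $y$ of $v$, add $A_e(x,y)$ common neighbours of $x$ and $y$, coloured by the vertex that subdivides $e$. The number of colour-prescribed homomorphisms from $J^1$ to $G_0$ is congruent to $Z$ modulo $\pi$. This number does not change when we pass to $P=(J^1)^{\rho-1}$ and $G_0^{\rho-1}$ with its natural colouring.
\end{proof}

\subsection{Counting Matchings: Proof of Theorem~\ref{thm:match}}
\begin{lemma}\label{lem:tomatch}
Let $\scG$ be monotone with depth $\rho$, and let $m\geq1$ and $k\geq6\rho m$. For any fixed number of variables, the solutions of CSPs with excess at most $m$ and domains of size at most $N$ can be counted in time $O(N^{3\gamma_\scG(k)+O(1)})$.
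\end{lemma}
\begin{proof}
Consider $P$ and $G_1=G_0^{\rho-1}$ from Lemma~\ref{lem:normal}. A \emph{selection} picks one edge of $G_1$ of each colour $e\in E(P)$. Colour-prescribed homomorphisms correspond to the selections in which, for each $v\in V(P)$, the edges selected for the colours incident to $v$ all have the same end of colour $v$.

For a set $Y$ of edges of $P$ at $v$, let $\Delta_Y$ be the indicator that these ends are pairwise distinct for the colours in $Y$. In particular $\Delta_\emptyset=1$. Number the edges at $v$. Depending on whether $v$ has degree $2$ or $3$, the indicator that all ends agree is
\[\Delta_\emptyset-\Delta_{12}\qquad\text{or}\qquad\tfrac12\big(2\Delta_\emptyset-\Delta_{12}-\Delta_{13}-\Delta_{23}+\Delta_{123}\big).\]
Expand the product over all $v$. It then suffices to count, for given sets $(Y_v)_{v\in V(P)}$, the selections with $\prod_v\Delta_{Y_v}=1$.

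Modify $G_1$ as follows: whenever an edge of colour $e$ has an end of colour $v$ and $e\notin Y_v$, replace that end by a new private vertex. The selections in question are exactly the matchings of the new graph that use each colour once. Add $k-|E(P)|$ isolated edges with new colours, and call the result $G_2$. By inclusion--exclusion over the colours, the number of such matchings is a signed sum of the numbers of $k$-matchings in $2^k$ subgraphs of $G_2$.

It remains to check that $G_2\in\scG$. Each path of $G_1$ that replaces an edge of $G_0$ is either intact, or has been cut into subpaths of length at most $\rho$ that contain at most one vertex of $G_0$ each. Extend each such subpath, and each added edge, to length $\rho$ using new vertices. This shows that $G_2$ is a subgraph of the $(\rho-1)$-subdivision of a simple graph. All queried graphs are thus in $\scG$, and they have $O(N^3)$ vertices when the parameters are fixed.
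\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Let $m=\lfloor k/(6\rho)\rfloor$. The lower bound is trivial if $m=0$. Otherwise, by Theorem~\ref{thm:cdm}, counting $m$-matchings in an arbitrary graph reduces to CSPs of excess at most $m$ with domains of size $n$. Lemma~\ref{lem:tomatch} gives $\gamma(m)\leq3\gamma_\scG(k)+O(1)\leq C\gamma_\scG(k)$.

For the upper bounds, let $H$ have $k$ edges and no isolated vertices, and hence at most $2k$ vertices. Theorem~\ref{thm:alg} gives exponent $O(t)$. For~\eqref{eq:tradeoff}, Theorem~\ref{thm:cdm} lets us assume that we are counting homomorphisms from a graph with at most $2k$ vertices and at most $k$ edges. If $\rho\geq104L\ln L$, then Corollary~\ref{cor:reduction} produces, with exponent $O(1+t/2^L)$, CSPs of excess at most $208\,tL\ln L$. If $\rho<104L\ln L$, then the problem is already such a CSP, because $k\leq\rho t$. In both cases the domains have size $O(n^{11})$ for fixed $k$. Apply Lemma~\ref{lem:tomatch} to the class of all graphs, which has depth $1$. For large enough $C$, it solves each CSP with exponent $33\,\gamma(\lceil CtL\log L\rceil)+O(1)$. Adding the two exponents gives~\eqref{eq:tradeoff}.
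\end{proof}

\section{Counting Induced Subgraphs}
\begin{proof}[Proof of Theorem~\ref{thm:is}]
The bound $Ct$ is a case of Theorem~\ref{thm:alg}. If $CL\log L\leq\rho$ and $C\geq104$, then Corollary~\ref{cor:reduction} applies to all graphs with at most $k$ vertices. Together with Theorem~\ref{thm:cdm} and Lemma~\ref{lem:tomatch}, it yields~\eqref{eq:tradeoff} as in the previous proof.

For the lower bound it suffices to prove Lemma~\ref{lem:tomatch} with $\gis_\scG$ in place of $\gamma_\scG$. Take $P$ and $G_1=G_0^{\rho-1}\in\scG$ from Lemma~\ref{lem:normal}. As $P$ has minimum degree at least $2$, we have $|V(P)|\leq|E(P)|\leq k$. For $Y\subseteq E(P)$, let $I_Y$ be the number of independent sets with one vertex of each colour in the spanning subgraph of $G_1$ that keeps the edges with colours in $Y$. By inclusion--exclusion, the number of colour-prescribed homomorphisms is $\sum_Y(-1)^{|Y|}I_Y$.

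To compute $I_Y$, add $k-|V(P)|$ isolated vertices with new colours and apply inclusion--exclusion over the vertex colours. This requires only the numbers of $k$-independent sets in subgraphs of $(\rho-1)$-subdivisions, all of which belong to $\scG$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Classes of infinite depth have exponent $1$ by~\cite[Theorem 18.9]{Sparsity}. For the other classes, use~\eqref{eq:sandwich} and Theorem~\ref{thm:is}, and recall that $\gamma$ is non-decreasing.
\end{proof}

\section{Outlook}\label{sec:outlook}
\paragraph*{Removing the Logarithmic Loss.}
Is $\gamma_\scG(k)\leq C\gamma(Ct)$ for every monotone class of depth $\rho$? This would match the lower bound up to constants. The loss in~\eqref{eq:tradeoff} matters most when $k$ is huge compared with $\rho$: once $L\log L$ exceeds $\rho$, that bound is no better than the trivial bound $\gamma(k)$. The case we cannot handle consists of $3$-regular patterns of large girth whose edges are subdivided about $\rho/L$ times. Their balls have about $2^L\rho/L$ vertices, so branching is expensive, and their excess is of order $tL$.

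\paragraph*{Hereditary Host Graphs.}
First-order model checking was recently shown to be fixed-parameter tractable on all monadically dependent classes~\cite{DMT26}. Every other hereditary class contains one of a few explicit families of patterns, most of which have a length parameter~\cite{DMT24}. Does the least such length play the role of the depth? Our approach would need a version of Lemma~\ref{lem:sep} with flips in place of deletions, again with a polynomial of absolute degree.

\end{document}
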